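\documentclass[a4paper,leqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}
\theoremstyle{definition}
\newtheorem{Conv}{CONVENTION}
\newtheorem{Nots}{Notations}
\newtheorem{Rk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ma}{\mathbf a}
\newcommand{\mb}{\mathbf b}
\newcommand{\mc}{\mathbf c}
\newcommand{\mq}{\mathbf p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\title{\bf\large A SHORT VARIATIONAL PROOF OF THE HARMONICITY EQUATIONS
FOR VECTOR FIELDS AND RIEMANNIAN $g$-NATURAL METRICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector field $V$ on a Riemannian manifold $(M,g)$ is a map from $M$ to $TM$.
For an arbitrary Riemannian $g$-natural metric $G$ on $TM$, Abbassi, Calvaruso
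and Perrone determined when this map is harmonic, and when it is critical for
the energy among vector fields. Their proof rests on the explicit Levi-Civita
connection of $G$. We obtain both results from a single differentiation of the
energy density, without that connection. All coefficients of the tension field
are recovered, two of them with a corrected sign. The criteria for Reeb and Hopf
vector fields follow in a few lines.
\end{abstract}

\section{Introduction}

Consider a Riemannian manifold $(M,g)$ of dimension $n$. Once a Riemannian metric
is chosen on $TM$, one may ask which vector fields are harmonic as maps from $M$
to $TM$. For the Sasaki metric $g^s$ and compact $M$, Nouhaud \cite{N} and
Ishihara \cite{I} showed that only parallel fields are. Gil-Medrano \cite{G}
reached the same conclusion for critical points of the energy $E$ on the space
$\mathfrak X(M)$ of vector fields.

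The Sasaki metric belongs to the family of {\em $g$-natural metrics}, which goes
back to Kowalski and Sekizawa \cite{KS} and was described by Abbassi and Sarih
\cite{AS1}, \cite{AS2} in terms of six functions of one variable. For every
Riemannian metric $G$ in this family, Abbassi, Calvaruso and Perrone \cite{ACP}
settled two problems:

\medskip
1) {\em Find the equations for $V:(M,g)\to(TM,G)$ to be a harmonic map.}

\medskip
2) {\em Find the equation for $V$ to be a critical point of $E$ on $\mathfrak X(M)$.}

\medskip\noindent
The answers are Theorems 2 and 8 of \cite{ACP}; all our references to that paper
are to its arXiv version. The first is the main theorem, from which the second
and the applications are deduced. Accounts of the subject can be found in
\cite{C} and \cite{DP}.

The proof in \cite{ACP} inserts the Levi-Civita connection of $G$ into the
definition of the tension field $\tau(V)$. This connection, quoted from the work
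of Abbassi and Sarih, has twenty-nine coefficients, rational in the six functions
and their derivatives. Degla, Ezin and Todjihounde \cite{DET} later rederived it
from Koszul's formula and an explicit inverse of $G$. To solve Problem 2, one then
projects $\tau(V)$ on the vertical distribution, by a further long computation
which is omitted in \cite{ACP}.

Our purpose is to prove both theorems without the connection of $G$. We compute
the covector $G(\tau(V),\cdot)$, which, unlike $\tau(V)$, is {\em linear} in $G$.
The three blocks of $G$ have the same shape, so one derivative, formula
(\ref{dP}), serves for all of them. The result is a pair of equations $S=0$, $T=0$
with no denominators. The pair solves Problem 1, and the second equation alone
solves Problem 2. The coefficients of \cite{ACP} appear on inverting two
$2\times2$ matrices.

The tool is the general first variation formula of Eells and Sampson \cite{ES}.
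The closest use of direct variation known to us is by Benyounes, Loubeau and Wood
\cite[Section 3]{BLW}, who varied through sections to solve Problem 2 for a
two-parameter family of metrics of Cheeger-Gromoll type. We follow the same idea,
but allow all six functions and also move the base point. The inverse of $G$ is
already in \cite[Section 2]{DET}; we derive it again in two lines.

One correction is needed. The coefficients $C_2$ and $D_2$ are printed in
\cite[Proposition 3]{ACP} with the wrong sign, and with those signs the main
theorem fails (see the Example in Section 5). We prove it with the right signs,
which agree with \cite[Proposition 3.1]{DET}.

Section 2 fixes the notation and inverts $G$. The first variation is computed in
Section 3, and the proof of the main theorem is completed in Section 4. Section 5
treats Problem 2, and Section 6 is devoted to Reeb and Hopf vector fields.

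\section{Basic facts about $g$-natural metrics}

Denote by $\nabla$ the Levi-Civita connection of $g$ and by $\pi:TM\to M$ the
projection. A tangent vector to $TM$ at $(x,u)$ is uniquely a sum $X^h+Y^v$ of
the horizontal and vertical lifts of two vectors $X,Y\in M_x$. A curve in $TM$ is
a vector field $u(s)$ along a curve $x(s)$ of $M$, and its velocity is
\begin{equation}\label{vel}
\dot x^{\,h}+(\nabla_{\partial_s}u)^v .
\end{equation}

A {\em $g$-natural metric} $G$ is given by six smooth functions
$\alpha_i,\beta_i:[0,\infty)\to\mathbb R$, $i=1,2,3$, with $\beta_i=0$ if $n=1$.
Put $\alpha_0=\alpha_1+\alpha_3$, $\beta_0=\beta_1+\beta_3$ and
\begin{equation}\label{P}
P_k(u)X=\alpha_k(r^2)X+\beta_k(r^2)\,g(X,u)u,\qquad r=\|u\|,\quad k=0,1,2 .
\end{equation}
Then $G$ is defined at $(x,u)$ by
\begin{equation}\label{G}
\begin{gathered}
G(X^h,Y^h)=g(P_0X,Y),\qquad G(X^h,Y^v)=g(P_2X,Y),\\
G(X^v,Y^v)=g(P_1X,Y).
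\end{gathered}
\end{equation}

\begin{Nots}
We use the following functions of $t\ge0$:
\begin{itemize}
\item $\phi_k=\alpha_k+t\beta_k$, \quad $\lambda=\alpha_2'-\frac12\beta_2$,
      \quad $\mu=\alpha_2'+\frac12\beta_2$;
\item $f=n\alpha_0+t\beta_0=(n-1)(\alpha_1+\alpha_3)+\phi_1+\phi_3$;
\item $\ma=\begin{pmatrix}\alpha_0&\alpha_2\\ \alpha_2&\alpha_1\end{pmatrix}$, \quad
      $\mb=\begin{pmatrix}\beta_0&\beta_2\\ \beta_2&\beta_1\end{pmatrix}$, \quad
      $\mq=\ma+t\mb=\begin{pmatrix}\phi_0&\phi_2\\ \phi_2&\phi_1\end{pmatrix}$.
\end{itemize}
\end{Nots}

Write $X^h+Y^v$ as a column $Z=\binom XY$, and let $g(Z,u)\in\mathbb R^2$ be the
column of the scalar products of its entries with $u$. With respect to
$g\oplus g$, the metric $G$ is represented by the operator
$$
\cG Z=\begin{pmatrix}P_0&P_2\\ P_2&P_1\end{pmatrix}Z=\ma Z+\mb\,g(Z,u)\,u .
$$
It acts as $\ma$ on columns orthogonal to $u$, and as $\mq$ on the columns $wu$,
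$w\in\mathbb R^2$. So $G$ is Riemannian exactly when $\ma$ and $\mq$ are positive
definite for all $t$, which we assume from now on.

If $Z=\cG\tilde Z$, then $g(Z,u)=\mq\,g(\tilde Z,u)$, and hence
$Z=\ma\tilde Z+\mb\mq^{-1}g(Z,u)u$. Setting $\mc=\ma^{-1}\mb\mq^{-1}$, we get
\begin{equation}\label{inv}
\cG^{-1}Z=\ma^{-1}Z-\mc\,g(Z,u)\,u,\qquad \cG^{-1}(wu)=(\mq^{-1}w)\,u .
\end{equation}
Note that $t\mc=\ma^{-1}-\mq^{-1}$. In particular, $\mc$ is symmetric.

\begin{Conv}
a) Given $V\in\mathfrak X(M)$, we put $r=\|V\|$ and $N=\grad r^2$. The functions
above are evaluated at $r^2$, and $P_k$, $\cG$ at $u=V$.

b) Sums run over a local orthonormal frame $\{e_i\}$. We take
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and write
$$
QV=\sum R(V,e_i)e_i,\qquad \cR=\sum R(\nabla_{e_i}V,V)e_i,\qquad
\bar\Delta V=-\tr\nabla^2V .
$$
Thus $\cR$ is the field $\tr[R(\nabla_\cdot V,V)\cdot]$ of \cite{ACP}.

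c) For a field of endomorphisms $L$, such as $\nabla V:X\mapsto\nabla_XV$, we put
$\dv L=\sum(\nabla_{e_i}L)e_i$. The divergence theorem gives
$\int_M\sum g(Le_i,\nabla_{e_i}Y)\,dv_g=-\int_Mg(\dv L,Y)\,dv_g$ for every
compactly supported $Y$.
\end{Conv}

\section{The first variation of the energy of $V:(M,g)\to(TM,G)$}

The energy of a map $\psi:(M,g)\to(M',g')$ is the integral of the density
$e(\psi)=\frac12\sum g'(\psi_*e_i,\psi_*e_i)$, and $\psi$ is {\em harmonic} if its
tension field $\tau(\psi)=\tr\nabla d\psi$ vanishes. For every compactly supported
variation $\psi_s$ of $\psi$, one has \cite{ES}
\begin{equation}\label{ES}
\int_M\partial_se(\psi_s)\big|_{s=0}\,dv_g
=-\int_Mg'\big(\tau(\psi),\partial_s\psi_s|_{s=0}\big)\,dv_g .
\end{equation}

Fix $V\in\mathfrak X(M)$ and two compactly supported vector fields $Y,W$. Let
$x_s$ be the flow of $Y$. Define $V_s:M\to TM$ by parallel transport of $V+sW$
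along the flow lines, from time $0$ to time $s$. Then $V_s$ is a vector field
along $x_s$, and $\nabla_{\partial_s}V_s=W$ at $s=0$. By (\ref{vel}), the variation
field is $Y^h+W^v$, and
$$
V_{s*}e_i=X_i^h+Z_i^v,\qquad\text{where}\quad X_i=x_{s*}e_i,\quad Z_i=\nabla_{e_i}V_s .
$$
Hence, by (\ref{G}),
\begin{equation}\label{dens}
e(V_s)=\tfrac12\sum\big\{g(P_0(V_s)X_i,X_i)+2g(P_2(V_s)X_i,Z_i)+g(P_1(V_s)Z_i,Z_i)\big\}.
\end{equation}
We differentiate the ingredients of (\ref{dens}) covariantly at $s=0$, where
$X_i=e_i$ and $Z_i=\nabla_{e_i}V$. The symmetry of $\nabla$ and the definition of
$R$ give
$$
\nabla_{\partial_s}X_i=\nabla_{e_i}Y,\qquad
\nabla_{\partial_s}Z_i=\nabla_{e_i}W+R(Y,e_i)V .
$$
By (\ref{P}) and the Leibniz rule, the derivative of $P_k(V_s)$ is the operator
$\dot P_k(W)$ given by
\begin{equation}\label{dP}
\dot P_k(W)X=2g(V,W)\big[\alpha_k'X+\beta_k'g(X,V)V\big]
+\beta_k\big[g(X,W)V+g(X,V)W\big].
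\end{equation}
Put $L_h=P_0+P_2\circ\nabla V$ and $L_v=P_2+P_1\circ\nabla V$. Then, at $s=0$,
\begin{equation}\label{var}
\partial_se(V_s)=\sum\big\{g(L_he_i,\nabla_{e_i}Y)
+g\big(L_ve_i,\nabla_{e_i}W+R(Y,e_i)V\big)\big\}+g(U,W),
\end{equation}
where the vector field $U$ is defined by
\begin{equation}\label{Udef}
\begin{split}
g(U,W)={}&\tfrac12\sum g(\dot P_0(W)e_i,e_i)+\sum g(\dot P_2(W)e_i,\nabla_{e_i}V)\\
&+\tfrac12\sum g(\dot P_1(W)\nabla_{e_i}V,\nabla_{e_i}V).
\end{split}
\end{equation}
Since $L_ve_i$ differs from $\alpha_2e_i+\alpha_1\nabla_{e_i}V$ by a multiple of
$V$, the curvature term in (\ref{var}) is
$$
\sum g(R(Y,e_i)V,L_ve_i)=\sum g(R(L_ve_i,V)e_i,Y)=g(\alpha_1\cR-\alpha_2QV,Y).
$$
We integrate (\ref{var}) by parts and compare with (\ref{ES}). As $Y$ and $W$ are
arbitrary, this proves the following

\begin{Pro}\label{first}
For all vectors $Y,W$ tangent to $M$ at the same point,
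$$
G\big(\tau(V),Y^h+W^v\big)=g(S,Y)+g(T,W),
$$
where $S=\dv L_h+\alpha_2QV-\alpha_1\cR$ and $T=\dv L_v-U$.
\end{Pro}

\section{The tension field of $V:(M,g)\to(TM,G)$}

It remains to take traces in (\ref{dP}), using $2g(\nabla_XV,V)=g(N,X)$. Since
$\nabla_XP_k=\dot P_k(\nabla_XV)$, we have
\begin{align*}
\dv P_k&=\sum\dot P_k(\nabla_{e_i}V)e_i
 =\alpha_k'N+\beta_k\nabla_VV+\big[\beta_k\dv V+\beta_k'V(r^2)\big]V,\\
\dv(P_k\circ\nabla V)&=-P_k\bar\Delta V+\sum\dot P_k(\nabla_{e_i}V)\nabla_{e_i}V\\
 &=-P_k\bar\Delta V+\big(\alpha_k'+\tfrac12\beta_k\big)\nabla_NV
   +\big[\beta_k\|\nabla V\|^2+\tfrac12\beta_k'\|N\|^2\big]V .
\end{align*}
The three sums in (\ref{Udef}) give, one on each line,
\begin{align*}
U={}&\big[n\alpha_0'+r^2\beta_0'+\beta_0\big]V\\
&+\big[2\alpha_2'\dv V+\beta_2'V(r^2)\big]V+\tfrac12\beta_2N+\beta_2\nabla_VV\\
&+\big[\alpha_1'\|\nabla V\|^2+\tfrac14\beta_1'\|N\|^2\big]V+\tfrac12\beta_1\nabla_NV ,
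\end{align*}
and the first bracket is $f'$. Substituting in Proposition \ref{first}, we find
\begin{equation}\label{S}
\begin{split}
S={}&-P_2\bar\Delta V+\alpha_2QV-\alpha_1\cR+\beta_0\nabla_VV+\alpha_0'N+\mu\nabla_NV\\
&+\big[\beta_0\dv V+\beta_0'V(r^2)+\beta_2\|\nabla V\|^2+\tfrac12\beta_2'\|N\|^2\big]V,
\end{split}
\end{equation}
\begin{equation}\label{T}
\begin{split}
T={}&-P_1\bar\Delta V+\lambda N+\alpha_1'\nabla_NV\\
&+\big[-f'-2\lambda\dv V+(\beta_1-\alpha_1')\|\nabla V\|^2+\tfrac14\beta_1'\|N\|^2\big]V .
\end{split}
\end{equation}
Since $G$ is nondegenerate, Problem 1 is solved by the following

\begin{Th}\label{short}
For any Riemannian manifold $(M,g)$, compact or not, and any Riemannian
$g$-natural metric $G$, a vector field $V$ is a harmonic map $(M,g)\to(TM,G)$ if
and only if the vector fields {\rm(\ref{S})} and {\rm(\ref{T})} vanish.
\end{Th}

To put the result in the form given in \cite{ACP}, write
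$\tau(V)=(\tau_h)^h+(\tau_v)^v$. By Proposition \ref{first}, (\ref{S}) and (\ref{T}),
$$
\cG\binom{\tau_h}{\tau_v}=\binom ST=\cG\binom0{-\bar\Delta V}+Z+wV,
$$
where $w$ is the column of the square brackets in (\ref{S}) and (\ref{T}), and
$$
Z=\binom{\alpha_2}0QV-\binom{\alpha_1}0\cR+\binom{\beta_0}0\nabla_VV
+\binom{\alpha_0'}\lambda N+\binom\mu{\alpha_1'}\nabla_NV .
$$
So (\ref{inv}) yields
\begin{equation}\label{tau}
\binom{\tau_h}{\tau_v}=\binom0{-\bar\Delta V}+\ma^{-1}Z+\big[\mq^{-1}w-\mc\,g(Z,V)\big]V .
\end{equation}
In $g(Z,V)$ we use $g(N,V)=2g(\nabla_VV,V)=V(r^2)$ and $2g(\nabla_NV,V)=\|N\|^2$.
We now give the coefficients of (\ref{tau}) the names they have in \cite{ACP}:
\begin{equation}\label{table}
\begin{aligned}
\binom{2A_1}{B_1}&=-\ma^{-1}\binom{\alpha_2}0, &
\binom{A_3}{B_4}&=\mc\binom{\alpha_2}0,\\
\binom{2C_1}{2D_1}&=-\ma^{-1}\binom{\alpha_1}0, &
\binom{2C_4}{2D_4}&=\mc\binom{\alpha_1}0,\\
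\binom{2C_2}{2D_2}&=\ma^{-1}\binom{\beta_0}0, &
\binom{2C_5}{2D_5}&=\mq^{-1}\binom{\beta_0}{-2\lambda},\\
\binom{C_3}{D_3}&=\ma^{-1}\binom{\alpha_0'}\lambda, &
\binom{C_6}{D_6}&=\mq^{-1}\binom{\beta_0'}0-\mc\binom{\alpha_0'+\frac12\beta_0}\lambda,\\
\binom{E_1}{F_1}&=\ma^{-1}\binom\mu{\alpha_1'}, &
\binom{E_3}{F_3}&=\mq^{-1}\binom{2\beta_2'}{\beta_1'}-2\mc\binom\mu{\alpha_1'},\\
\binom{E_2}{F_2}&=\mq^{-1}\binom{\beta_2}{\beta_1-\alpha_1'}, &
\binom{A_4}{B_5}&=-\mq^{-1}\binom0{\alpha_0'},\\
\binom{2A_2}{2B_3}&=-\ma^{-1}\binom0{\beta_0}, &
\binom{A_5}{B_6}&=\mc\binom0{\beta_0}-\mq^{-1}\binom0{\beta_0'} .
\end{aligned}
\end{equation}
The last three pairs only serve to split the term containing $f'$. Indeed,
$r^2\mc=\ma^{-1}-\mq^{-1}$ gives
$$
\binom{2A_2}{2B_3}+n\binom{A_4}{B_5}+r^2\binom{A_5}{B_6}=-\mq^{-1}\binom0{f'} .
$$
With these names, the two rows of (\ref{tau}) are the following

\begin{Th}[{\cite[Theorem 2]{ACP}}]\label{main}
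For $(M,g)$, $G$ and $V$ as in Theorem \ref{short}, the components of $\tau(V)$ are
\begin{align*}
\tau_h={}&-2A_1QV+2C_1\cR+C_3\grad r^2+E_1\nabla_{\grad r^2}V+2C_2\nabla_VV\\
&+\big[2A_2+nA_4+A_5r^2-A_3g(QV,V)+2C_4g(\cR,V)+2C_5\dv V\\
&\qquad+C_6V(r^2)+E_2\|\nabla V\|^2+\tfrac14E_3\|\grad r^2\|^2\big]V,\\[1ex]
\tau_v={}&-\bar\Delta V-B_1QV+2D_1\cR+D_3\grad r^2+F_1\nabla_{\grad r^2}V+2D_2\nabla_VV\\
&+\big[2B_3+nB_5+B_6r^2-B_4g(QV,V)+2D_4g(\cR,V)+2D_5\dv V\\
&\qquad+D_6V(r^2)+F_2\|\nabla V\|^2+\tfrac14F_3\|\grad r^2\|^2\big]V,
\end{align*}
with coefficients {\rm(\ref{table})}. The map $V:(M,g)\to(TM,G)$ is harmonic if and
only if both expressions vanish.
\end{Th}

\begin{Rk}
The proof is complete; this remark only compares (\ref{table}) with the list in
\cite[Proposition 3]{ACP}. With $\alpha=\det\ma$ and $\phi=\det\mq$, we have
$$
\ma^{-1}=\frac1\alpha\begin{pmatrix}\alpha_1&-\alpha_2\\-\alpha_2&\alpha_0\end{pmatrix},
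\qquad
\mq^{-1}=\frac1\phi\begin{pmatrix}\phi_1&-\phi_2\\-\phi_2&\phi_0\end{pmatrix},
$$
and the entries of the symmetric matrix $\mc=\ma^{-1}(\mb\mq^{-1})$ are given by
\begin{align*}
\alpha\phi\,c_{11}&=\alpha_1(\phi_1\beta_0-\phi_2\beta_2)-\alpha_2(\alpha_1\beta_2-\alpha_2\beta_1),\\
\alpha\phi\,c_{21}&=\alpha_0(\alpha_1\beta_2-\alpha_2\beta_1)-\alpha_2(\phi_1\beta_0-\phi_2\beta_2),\\
\alpha\phi\,c_{12}&=\alpha_1(\alpha_0\beta_2-\alpha_2\beta_0)-\alpha_2(\phi_0\beta_1-\phi_2\beta_2),\\
\alpha\phi\,c_{22}&=\alpha_0(\phi_0\beta_1-\phi_2\beta_2)-\alpha_2(\alpha_0\beta_2-\alpha_2\beta_0).
\end{align*}
Each expression between braces in that list is, up to sign, one of these four.
One then reads off that twenty-six of the twenty-eight coefficients
(\ref{table}) are as printed there. The other two,
$$
C_2=\frac{\alpha_1(\beta_1+\beta_3)}{2\alpha},\qquad
D_2=-\frac{\alpha_2(\beta_1+\beta_3)}{2\alpha},
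$$
are printed with the opposite signs. The values above are those of
\cite[Proposition 3.1]{DET}, where $c_{11},c_{21},c_{22}$ are called
$\psi_\lambda,\psi_\theta,\psi_\omega$. The discrepancy has no effect on the
equations when $(\beta_1+\beta_3)\nabla_VV=0$.
\end{Rk}

\begin{Rk}
For the Sasaki and Cheeger-Gromoll metrics, $\alpha_0=1$ and
$\beta_0=\alpha_2=\beta_2=0$, so that $S=-\alpha_1\cR$. For the Sasaki metric we
also have $T=-\bar\Delta V$, and Theorem \ref{short} gives the classical equations
$\cR=0$, $\bar\Delta V=0$.
\end{Rk}

\section{Critical points of the energy among vector fields}

Following \cite{ACP}, we call $V$ {\em $\mathfrak X$-harmonic} if it is critical
for the energy under (compactly supported) variations through vector fields. The
corresponding variation fields are exactly the $W^v$, with $W$ compactly
supported. So (\ref{ES}) and Proposition \ref{first}, with $Y=0$, already contain
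the following

\begin{Th}[{\cite[Theorem 8]{ACP}}]\label{vert}
A vector field is $\mathfrak X$-harmonic if and only if the field $T$ given by
{\rm(\ref{T})} vanishes.
\end{Th}

\begin{Rk}
In \cite{ACP}, the coefficients of $V(r^2)V$ and $\frac14\|N\|^2V$ in $T$ are left
as the second entries of the columns
$$
\mq\binom{C_6}{D_6}+\mb\binom{C_2+C_3}{D_2+D_3}\qquad\text{and}\qquad
\mq\binom{E_3}{F_3}+2\mb\binom{E_1}{F_1}.
$$
Since $\mc$ is symmetric, $\mq\mc=\mb\ma^{-1}$. By (\ref{table}), these entries
are therefore $0$ and $\beta_1'$, in agreement with (\ref{T}).
\end{Rk}

We next read (\ref{S}) and (\ref{T}) for two special kinds of vector fields.

\medskip\noindent
{\bf a) Parallel vector fields.} If $\nabla V=0$, then $QV=0$, so $S=0$ and
$T=-f'V$. A nonzero parallel field is thus a harmonic map exactly when
$f'(\|V\|^2)=0$. The following statement covers both families of metrics in
\cite[Theorem 6]{ACP}.

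\begin{Cor}
Suppose that $M$ is compact, $\alpha_1$ and $f$ are constant, $\lambda=0$ and
$\beta_1'\le0$. Then $V:(M,g)\to(TM,G)$ is harmonic if and only if $\nabla V=0$.
\end{Cor}

\noindent{\bf Proof.} Parallel fields are harmonic because $f'=0$. Conversely,
$g(T,V)=0$ reads
$\phi_1g(\bar\Delta V,V)=r^2\big(\beta_1\|\nabla V\|^2+\frac14\beta_1'\|N\|^2\big)$.
Divide by $\phi_1$ and integrate. Since
$\int_Mg(\bar\Delta V,V)\,dv_g=\int_M\|\nabla V\|^2dv_g$, we get
$$
\int_M\frac1{\phi_1}\Big(\alpha_1\|\nabla V\|^2-\tfrac14r^2\beta_1'\|N\|^2\Big)dv_g=0 .
$$
As $\alpha_1,\phi_1>0$ and $\beta_1'\le0$, this forces $\nabla V=0$. $\Box$

\medskip\noindent
{\bf b) Vector fields of constant length.} If $\|V\|^2=\rho>0$ is constant, then
$N=0$ and $g(\bar\Delta V,V)=\|\nabla V\|^2$. Hence
\begin{equation}\label{const}
\begin{aligned}
S&=\alpha_2(QV-\bar\Delta V)-\alpha_1\cR+\beta_0\big(\nabla_VV+(\dv V)V\big),\\
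T&=-\alpha_1\bar\Delta V-\big[\alpha_1'\|\nabla V\|^2+2\lambda\dv V+f'\big]V .
\end{aligned}
\end{equation}
In particular, as in \cite[Theorem 10]{ACP}, $T=0$ is equivalent to
\begin{equation}\label{constT}
\bar\Delta V=\frac1\rho\|\nabla V\|^2V,\qquad
\Big(\frac{\alpha_1}\rho+\alpha_1'\Big)\|\nabla V\|^2+2\lambda\dv V+f'=0 .
\end{equation}

\medskip\noindent
{\bf Example:} {\em Theorem \ref{main} becomes false, even for compact $M$, if the
sign of $C_2$ is reversed.}

\medskip\noindent
Let $M$ be a compact quotient of the group Sol by a lattice, with the metric
$\mathrm e^{2z}dx^2+\mathrm e^{-2z}dy^2+dz^2$. The left-invariant frame
$e_1=\mathrm e^{-z}\partial_x$, $e_2=\mathrm e^{z}\partial_y$, $e_3=\partial_z$
descends to $M$, and its nonzero covariant derivatives are
$$
\nabla_{e_1}e_1=-e_3,\quad \nabla_{e_1}e_3=e_1,\quad
\nabla_{e_2}e_2=e_3,\quad \nabla_{e_2}e_3=-e_2 .
$$
For $V=e_1$ we find $\dv V=0$, $\|\nabla V\|^2=1$, $\bar\Delta V=V$ and
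$\cR=e_3=-\nabla_VV$. Take
$$
\alpha_0=1,\qquad \alpha_1=-\beta_0=\mathrm e^{-t},\qquad \alpha_2=\beta_1=\beta_2=0 .
$$
This metric is Riemannian, since $t\mathrm e^{-t}<1$. Moreover
$\alpha_1+\alpha_1'=0$ and $f'(1)=0$. By (\ref{const}), $S=T=0$, so $V$ is a
harmonic map. With $-C_2$ in place of $C_2$, the expression for $\tau_h$ would be
$-4C_2\nabla_VV=2\beta_0(1)e_3\neq0$.

\section{The Reeb vector field as a harmonic map}

Let $\xi$ be the Reeb vector field of a contact metric manifold
$(M,\eta,g,\xi,\varphi)$ of dimension $2m+1$, and put
$h=\frac12\mathcal L_\xi\varphi$. We use the known identities (\cite{B}, \cite{P})
$$
\|\xi\|=1,\quad \nabla_\xi\xi=0,\quad \dv\xi=0,\quad
\|\nabla\xi\|^2=2m+\tr h^2,\quad \bar\Delta\xi=4m\xi-Q\xi .
$$
The manifold is {\em $H$-contact} when $\bar\Delta\xi$ is collinear with $\xi$,
that is, when $\xi$ is an eigenvector of $Q$ \cite{P}. In that case
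$\bar\Delta\xi=(2m+\tr h^2)\xi$, and so $Q\xi-\bar\Delta\xi=-2(\tr h^2)\xi$.
Inserting these identities in (\ref{const}) and (\ref{constT}), we arrive at the
following

\begin{Th}\label{reeb}
For any Riemannian $g$-natural metric $G$, the field $\xi$ is
$\mathfrak X$-harmonic if and only if $M$ is $H$-contact and
$$
(2m+\tr h^2)(\alpha_1+\alpha_1')(1)+f'(1)=0 .
$$
It is a harmonic map into $(TM,G)$ if and only if, in addition,
$$
\alpha_1(1)\tr[R(\nabla_\cdot\xi,\xi)\cdot]=-2\alpha_2(1)(\tr h^2)\,\xi .
$$
\end{Th}

This contains Theorems 11, 12 and 14 of \cite{ACP}. The corresponding conditions
for maps into the unit tangent bundle are studied in \cite{ACP2}.

On a Sasakian manifold, $h=0$ and $R(X,Y)\xi=\eta(Y)X-\eta(X)Y$ \cite{B}. Hence
$Q\xi=2m\xi$ and, for $V=\xi$ and every $Y$,
$$
g(\cR,Y)=\sum g(R(Y,e_i)\xi,\nabla_{e_i}\xi)=g(Y,\nabla_\xi\xi)-\eta(Y)\dv\xi=0 .
$$
Theorem \ref{reeb} then gives \cite[Theorem 13]{ACP}, without its assumption
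$\alpha_2(1)=\beta_2(1)=0$:

\begin{Cor}
The Reeb vector field of a Sasakian manifold, and in particular a Hopf vector
field of the unit sphere $S^{2m+1}$, is a harmonic map into $(TM,G)$ if and only
if $2m(\alpha_1+\alpha_1')(1)+f'(1)=0$.
\end{Cor}

\end{document}
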